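\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\title[Optimal Stability for Quasilinear Terms]{Optimal Stability in the Simultaneous Determination of Quasilinear Terms for Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tr}{\tilde\rho}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We study the recovery of the conductivity $\gamma(t,u)$ and the heat capacity $\rho(t,u)$ of a quasilinear parabolic equation from flux measurements on an arbitrary open part of the boundary. Choy and Kian proved Lipschitz stability for $\gamma$, and H\"older stability with exponent $1/9$ for $\rho$, the latter for isotropic equations in dimension $n\geq3$ and under a condition on the maximum points of the error. From the same data we obtain the exponent $2/3$, for anisotropic equations in every dimension $n\geq2$ and without that condition, and we prove that $2/3$ is optimal. These data also determine $\rho$ with Lipschitz stability in $L^p(0,T)$ if and only if $p<2$. Finally, if the data are measured in the parabolic trace norm, both $\gamma$ and $\sqrt{\gamma\rho}$ satisfy a Lipschitz estimate in the uniform norm whose constant does not depend on the unknown coefficients.

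\medskip
\noindent
{\bf Keywords:} Inverse problems, Optimal stability, Quasilinear parabolic equations, Heat capacity, Partial data.

\medskip
\noindent
{\bf Mathematics subject classification 2020:} 35R30, 35K59, 35K20.
\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and $\alpha\in(0,1)$, and let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain of class $\mathcal C^{2+\alpha}$. For $\lambda\in\R$, we study the initial boundary value problem
\begin{equation}\label{IBVP}
\begin{cases}
\rho(t,u)\partial_tu-\nabla\cdot(\gamma(t,u)A(x)\nabla u)=0&\text{in }Q:=\Omega\times(0,T),\\
u=\lambda+g&\text{on }\Sigma:=\partial\Omega\times(0,T),\\
u(\cdot,0)=\lambda&\text{in }\Omega.
\end{cases}
\end{equation}
The matrix $A\in\mathcal C^3(\overline\Omega;\R^{n\times n})$ is known, and is symmetric and positive definite on $\overline\Omega$. The unknowns are the strictly positive functions $\gamma,\rho\in\mathcal C^1([0,T];\mathcal C^3(\R))$. These assumptions remain in force throughout. Given a nonempty open set $S\subset\partial\Omega$, the measurements are described by the partial Dirichlet-to-Neumann (DN) map
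$$
\mathcal N_{\lambda,\gamma,\rho}:g\mapsto\gamma(t,u)A\nabla u\cdot\nu|_{S\times(0,T)},
$$
where $\nu$ is the outer unit normal and $g$ is small and supported in $S\times(0,T)$. Our aim is to find the exact stability with which these maps determine $\gamma$ and $\rho$.

In heat conduction, $\gamma$ and $\rho$ are the conductivity and the volumetric heat capacity of a material whose properties change with time and temperature. Identifying them from surface data is a classical engineering problem \cite{Al}. A stability exponent governs the accuracy that can be expected from noisy data, so it matters whether a small exponent belongs to the problem or only to its proof.

Uniqueness has a long history. Early results on leading coefficients include those of Jones \cite{Jo} and Cannon and DuChateau \cite{CD}, and the simultaneous determination of conductivity and heat capacity was studied by Muzylev \cite{Mu} and Ivanchov \cite{Iv}. The linearization method goes back to Isakov \cite{Is}; see \cite{Is1,EPS,FKU} for quasilinear equations in higher dimension. For linear equations, Feizmohammadi \cite{Fe} determined both $\gamma(t,x)$ and $\rho(t,x)$ from the full DN map under a geometric hypothesis, starting from their Taylor series at the boundary.

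Stability is known for semilinear parabolic terms \cite{CK} and for quasilinear elliptic terms \cite{Cho,Ki23,Ki24}. For \eqref{IBVP}, the first stability estimates, and the best ones known to us, are those of Choy and Kian \cite{ChK}. They proved an unconditional Lipschitz estimate for $\gamma$. For $\rho$ they obtained a H\"older estimate with exponent $1/9$, provided that $A=\mathrm{Id}$, that $n\geq3$, and that $|\rho_1-\rho_2|(\cdot,\lambda)$ attains its maximum over $[0,T]$ at an interior time. We remove these three restrictions, find the optimal exponent, and identify norms in which both coefficients are Lipschitz stable.

Section \ref{sec:main} contains the statements and a comparison with \cite{ChK}. In Section \ref{sec:forward} we derive a spectral representation of the linearized DN map, and in Section \ref{sec:sources} we construct the boundary sources. The three stability theorems are proved in Sections \ref{sec:holder}--\ref{sec:uncond}, and their optimality in Section \ref{sec:opt}. The letters $C,c$ stand for positive constants whose values may differ between occurrences.

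\section{Main results and discussions}\label{sec:main}

Let $J_S$ be the set of functions in the parabolic H\"older space $\mathcal C^{2+\alpha,1+\frac\alpha2}(\overline\Sigma)$ with compact support in $S\times(0,T)$. We extend them by zero to all $t\in\R$. For a function $u$ on $\R$ with values in a Hilbert space and $0<\sigma<1$, put
$$
[u]_\sigma^2=\int_\R\int_\R\frac{\|u(t)-u(t')\|^2}{|t-t'|^{1+2\sigma}}\,dt\,dt'.
$$
Here functions on $\partial\Omega\times\R$ and $\Omega\times\R$ are viewed as taking values in $L^2(\partial\Omega)$ and $L^2(\Omega)$. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(S\times(0,T))$ and define, for $\sigma\in[\frac14,\frac12]$,
$$
\|g\|_{(\sigma)}^2=\|g\|^2_{L^2(\R;H^{1/2}(\partial\Omega))}+[g]_\sigma^2,\qquad
\|F\|_{(\sigma)}^*=\sup_{h\in J_S,\ \|h\|_{(\sigma)}\leq1}|\langle F,h\rangle|.
$$
Given two pairs $(\gamma_j,\rho_j)$, $j=1,2$, set $\tg=\gamma_1-\gamma_2$, $\tr=\rho_1-\rho_2$ and $\mathcal N_\lambda=\mathcal N_{\lambda,\gamma_1,\rho_1}-\mathcal N_{\lambda,\gamma_2,\rho_2}$. The error in the data is
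\begin{equation}\label{eta}
\eta_\sigma(\lambda)=\sup_{g\in J_S,\ \|g\|_{(\sigma)}\leq1}\ \limsup_{k\to\infty}\ k\,\|\mathcal N_\lambda(g/k)\|_{(\sigma)}^*.
\end{equation}
It is finite, as shown in Section \ref{sec:forward}.

The case $\sigma=\frac12$ is the setting of \cite{ChK}. Indeed, the part of $[g]_{1/2}^2$ coming from outside $(0,T)^2$ equals
$$
2\int_0^T\Big(\frac1t+\frac1{T-t}\Big)\|g(t)\|^2_{L^2(\partial\Omega)}\,dt,
$$
so $\|\cdot\|_{(1/2)}$ is equivalent to the norm of the space $H_0^{1/2,1/2}(S\times(0,T))$ used there, in which $J_S$ is dense. Thus $\sup_{|\lambda|\leq R}\eta_{1/2}(\lambda)$ is, up to constants, the data term of \cite[Theorems 2.1 and 2.2]{ChK}. The case $\sigma=\frac14$ corresponds to the usual parabolic trace space $H^{1/2,1/4}(\Sigma)$; see \cite{Co}. We write
$$
\beta=2\sigma-\tfrac12\in[0,\tfrac12].
$$

For $0<m<M$ and an integer $r\geq1$, our a priori assumption at the level $\lambda$ is that $\rho_j(\cdot,\lambda)\in\mathcal C^r([0,T])$ and
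\begin{equation}\label{apriori}
\gamma_j(t,\lambda)\geq m,\qquad\rho_j(t,\lambda)\geq m,\qquad\max_{0\leq i\leq r}|\partial_t^i\rho_j(t,\lambda)|\leq M
\end{equation}
for $t\in[0,T]$ and $j=1,2$. The first result concerns the uniform norm.

\begin{Thm}\label{thm:holder}
Let $\sigma\in[\frac14,\frac12]$ and $\lambda\in\R$, and assume \eqref{apriori}. There is $C=C(\Omega,S,T,A,m,M,r,\sigma)$ such that
\begin{equation}\label{est:holder}
\|\tr(\cdot,\lambda)\|_{L^\infty(0,T)}\leq C\,\eta_\sigma(\lambda)^{\frac r{r+\beta}}.
\end{equation}
In particular, if \eqref{apriori} holds with $r=1$ for all $|\lambda|\leq R$, then
\begin{equation}\label{est:23}
\|\rho_1-\rho_2\|_{L^\infty((0,T)\times(-R,R))}\leq C\Big(\sup_{|\lambda|\leq R}\eta_{1/2}(\lambda)\Big)^{2/3}.
\end{equation}
\end{Thm}

The second result shows that the data of \cite{ChK} give Lipschitz stability for both coefficients once the error in $\rho$ is integrated in time.

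\begin{Thm}\label{thm:lip}
Let $\lambda\in\R$. Assume \eqref{apriori} with $r=1$, and $\gamma_1(\cdot,\lambda)\leq M$. For $1\leq p<2$ and $0<\delta<T/2$ we have
\begin{align}
\|\tg(\cdot,\lambda)\|_{L^\infty(0,T)}+\|\tr(\cdot,\lambda)\|_{L^p(0,T)}&\leq C_p\,\eta_{1/2}(\lambda),\label{est:Lp}\\
\|\tr(\cdot,\lambda)\|_{L^2(\delta,T-\delta)}&\leq C\sqrt{\ln(T/\delta)}\ \eta_{1/2}(\lambda),\label{est:L2}
\end{align}
where $C=C(\Omega,S,T,A,m,M)$ and $C_p$ depends in addition on $p$.
\end{Thm}

In the parabolic trace norm no a priori bound is needed, provided that the second unknown is taken to be the thermal effusivity $\sqrt{\gamma\rho}$.

\begin{Thm}\label{thm:uncond}
There is $C=C(\Omega,A)$ such that, for all pairs $(\gamma_j,\rho_j)$ and all $\lambda\in\R$,
$$
\|\tg(\cdot,\lambda)\|_{L^\infty(0,T)}+\big\|(\sqrt{\gamma_1\rho_1}-\sqrt{\gamma_2\rho_2})(\cdot,\lambda)\big\|_{L^\infty(0,T)}\leq C\,\eta_{1/4}(\lambda).
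$$
\end{Thm}

The last result gives optimality, for every choice of $\Omega$, $S$, $T$ and $A$.

\begin{Thm}\label{thm:opt}
Fix $m,M,r,\sigma$ as above. Consider only smooth coefficients that are independent of $\lambda$ and satisfy \eqref{apriori} and $\gamma_1=\gamma_2=\rho_2=(m+M)/2$. There is $c>0$ such that the following holds.
\begin{enumerate}[(i)]
\item Along some sequence of such coefficients, $0<\eta_\sigma\to0$ and $\|\tr\|_{L^\infty(0,T)}\geq c\,\eta_\sigma^{r/(r+\beta)}$.
\item For each $\delta\in(0,T/4)$, some such coefficients satisfy
$$\|\tr\|_{L^2(\delta,T-\delta)}\geq c\sqrt{\ln(T/\delta)}\,\eta_{1/2}>0.$$
Hence \eqref{est:Lp} fails for $p\geq2$.
\item Let $I\subset(0,T)$ be a nonempty open interval, $2<q\leq\infty$ and $\kappa>0$. If $\|\tr\|_{L^q(I)}\leq C\eta_{1/2}^\kappa$ for all such coefficients with $\operatorname{supp}\tr\subset I$, then $\kappa\leq\frac{r+1/q}{r+1/2}$.
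\end{enumerate}
\end{Thm}

\begin{remark}\label{rem:hyp}
The statement of \cite[Theorem 2.2]{ChK} bounds $\partial_t\rho_j$ only from above, and does not list an upper bound for $\rho_j$ among the parameters of the constant. Both the bound on $\rho_j$ and the two-sided bound on $\partial_t\rho_j$ in \eqref{apriori} are needed for a uniform estimate with any exponent in $(0,1)$, so they have to be understood there as well. See Remark \ref{rem:necessary}.
\end{remark}

Estimate \eqref{est:23} replaces the exponent $1/9$ of \cite{ChK} by the optimal one. Under a $\mathcal C^r$ bound the optimal exponent is $2r/(2r+1)$, and by Theorem \ref{thm:opt}(iii) this is not an effect of the times $0$ and $T$. Theorem \ref{thm:opt}(i) also shows that $\sigma=\frac14$ is the only value in $[\frac14,\frac12]$ for which $\rho$ is Lipschitz stable in the uniform norm. The bound for $\tg$ alone is due to Choy and Kian \cite[Theorem 2.1]{ChK}. We include a short proof, and Theorem \ref{thm:uncond} extends its unconditional character to the full pair of unknowns. As in \cite{ChK}, the data involve infinitely many boundary sources.

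From \cite{ChK} we take the linearization at constant states and the idea of using a time profile multiplied by a concentrated solution of the elliptic equation. Such concentration arguments go back to Kohn and Vogelius \cite{KV} and Alessandrini \cite{Ale}. The change of time variable and the Abel type kernel that appear below are classical in one dimension \cite{Jo}.

The improvement has two sources. First, we keep the spatial scale $\varepsilon$ equal to a small fixed multiple of $\ell^{1/2}$, where $\ell$ is the time scale. The remainders are then small multiples of $\tr$ itself and can be absorbed. Second, we invert the Abel type operator exactly, with bounds uniform in the scale. This allows us to test $\tr$ against arbitrary $L^2$ functions.

\section{Forward problem and linearized Dirichlet-to-Neumann map}\label{sec:forward}

From now on $\lambda$ is fixed and omitted, so that $\gamma(t)$ means $\gamma(t,\lambda)$, and so on. We recall the following from \cite[Propositions 3.1--3.3]{ChK}. For $g\in J_S$ and $k$ large, problem \eqref{IBVP} with source $g/k$ has a unique solution in $\mathcal C^{2+\alpha,1+\frac\alpha2}(\overline Q)$. Moreover $k\,\mathcal N_{\lambda,\gamma,\rho}(g/k)$ converges in $L^2(S\times(0,T))$ to $\Lambda_{\gamma,\rho}g:=\gamma A\nabla w\cdot\nu|_{S\times(0,T)}$, where $w\in\mathcal C^{2+\alpha,1+\frac\alpha2}(\overline Q)$ solves
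\begin{equation}\label{lin}
\rho(t)\partial_tw-\gamma(t)\nabla\cdot(A\nabla w)=0\ \text{ in }Q,\qquad w|_\Sigma=g,\qquad w(\cdot,0)=0.
\end{equation}
Put $\Lambda=\Lambda_{\gamma_1,\rho_1}-\Lambda_{\gamma_2,\rho_2}$. Then $\eta_\sigma$ is the best constant in
\begin{equation}\label{bil}
|\langle\Lambda g,h\rangle|\leq\eta_\sigma\|g\|_{(\sigma)}\|h\|_{(\sigma)},\qquad g,h\in J_S.
\end{equation}

We use three elementary properties of $[\cdot]_\sigma$. By Plancherel's theorem, $[u]_\sigma^2$ is a constant multiple of $\int_\R|\tau|^{2\sigma}\|\hat u(\tau)\|^2d\tau$. A bi-Lipschitz change of variable alters $[u]_\sigma$ by at most a constant factor. Finally, for a scalar function $b$ and $\ell>0$,
\begin{equation}\label{mult}
[bu]_\sigma\leq C\big(\|b\|_{L^\infty}+\ell\|b'\|_{L^\infty}\big)\big([u]_\sigma+\ell^{-\sigma}\|u\|_{L^2}\big).
\end{equation}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ denote the scalar product and norm of $L^2(\Omega)$, let $d\omega$ be the surface measure, and put $\fa(u,v)=\int_\Omega A\nabla u\cdot\nabla v\,dx$. Let $L$ be the Dirichlet realization of $-\nabla\cdot A\nabla$, with eigenvalues $0<\mu_1\leq\mu_2\leq\cdots$ and a real orthonormal basis of eigenfunctions $e_k$. We need the standard inequalities
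\begin{equation}\label{standard}
\|L^{-1}F\|_{W^{2,q}(\Omega)}\leq C\|F\|_{L^q(\Omega)},\qquad\|v\|^2_{L^2(\partial\Omega)}\leq C\|v\|\,\|v\|_{H^1(\Omega)},
\end{equation}
where $2\leq q<\infty$; see \cite[Theorem 9.15 and Lemma 9.17]{GT} and \cite[Theorem 1.5.1.10]{Gr}.

For $\psi\in H^{1/2}(\partial\Omega)$, let $P\psi\in H^1(\Omega)$ be the solution of $\nabla\cdot(A\nabla P\psi)=0$ with trace $\psi$, and put $c_k=c_k(\psi)=(P\psi,e_k)$. Green's formula gives
\begin{equation}\label{green}
(P\psi,F)=-\int_{\partial\Omega}\psi\,A\nabla(L^{-1}F)\cdot\nu\,d\omega
\end{equation}
for real $F\in L^2(\Omega)$. For real $\psi$ we also define
$$
E=\fa(P\psi,P\psi),\qquad\cM(z)=\sum_k\frac{\mu_kc_k^2}{\mu_k+z},\quad\operatorname{Re}z\geq0.
$$
If $v\in H^1(\Omega)$ has trace $\psi$, then $v=P\psi+\sum b_ke_k$ and
$$\fa(v,v)+z\|v\|^2=E+\sum_k\big(\mu_kb_k^2+z(c_k+b_k)^2\big).$$
Minimizing each term, we find
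\begin{equation}\label{var}
E+z\cM(z)=\min\big\{\fa(v,v)+z\|v\|^2:\ v\in H^1(\Omega),\ v|_{\partial\Omega}=\psi\big\},\quad z>0.
\end{equation}

\begin{lem}\label{lem:tail}
Let $\psi\in H^{1/2}(\partial\Omega)$ be real or complex, $\mu>0$ and $\frac12<\kappa_1<\kappa_2+\frac12$. With constants independent of $\psi$ and $\mu$,
\begin{align}
\sum_{\mu_k\geq\mu}|c_k|^2&\leq C\mu^{-1/2}\|\psi\|^2_{L^2(\partial\Omega)},\label{tail}\\
\sum_k\frac{\mu_k^{\kappa_1}|c_k|^2}{(\mu_k+\mu)^{\kappa_2}}&\leq C\mu^{\kappa_1-\kappa_2-1/2}\|\psi\|^2_{L^2(\partial\Omega)}.\label{dyadic}
\end{align}
\end{lem}

\begin{proof}
We may assume that $\psi$ is real and $\|\psi\|_{L^2(\partial\Omega)}=1$. Let $F=\sum_{\mu_k\geq\mu}c_ke_k$ and $u=L^{-1}F$. Then $\|u\|_{H^1}\leq C\mu^{-1/2}\|F\|$ and $\|u\|_{H^2}\leq C\|F\|$. By \eqref{green} and \eqref{standard},
$$
\|F\|^2=(P\psi,F)\leq C\|u\|_{H^1}^{1/2}\|u\|_{H^2}^{1/2}\leq C\mu^{-1/4}\|F\|,
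$$
which is \eqref{tail}. It follows that the terms of \eqref{dyadic} with $2^i\mu\leq\mu_k<2^{i+1}\mu$ contribute at most $C\mu^{\kappa_1-\kappa_2-1/2}\,2^{i(\kappa_1-1/2)}(1+2^i)^{-\kappa_2}$. This is summable over $i\in\mathbb Z$.
\end{proof}

In particular, $\|P\psi\|\leq C\|\psi\|_{L^2(\partial\Omega)}$. Let $a=\gamma/\rho$, extended continuously by constants outside $[0,T]$, and let $s$ be a primitive of $a$. It is a bi-Lipschitz map of $\R$, of class $\mathcal C^2$ on $[0,T]$. We write $a_j,s_j$ for the functions attached to $(\gamma_j,\rho_j)$. Test \eqref{lin} with $e_k$ and with $Ph$, where $h\in J_S$, and use $w(t)-Pg(t)\in H_0^1(\Omega)$. With $w_k=(w,e_k)$, this gives
\begin{gather}
w_k'+a\mu_kw_k=a\mu_kc_k(g(t)),\qquad w_k(0)=0,\label{ode}\\
\langle\Lambda_{\gamma,\rho}g,h\rangle=\int_0^T\big(\gamma\,\fa(Pg,Ph)+\rho\,(\partial_tw,Ph)\big)dt.\label{weak}
\end{gather}
We extend $w$ to all $t\in\R$ by solving \eqref{ode} on $\R$. Thus $w=0$ for $t\leq0$.

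\begin{lem}\label{lem:fourier}
Let $g\in J_S$, $\sigma\in[\frac14,\frac12]$ and $h\in\mathcal C_c(\R;H^{1/2}(\partial\Omega))$. Then $w\in H^1(\R;L^2(\Omega))$ and
\begin{gather}
[w]_{\sigma+1/4}\leq C[g]_\sigma,\qquad\sum_k\mu_k^{-1/2}\|w_k'\|^2_{L^2(\R)}\leq C[g]^2_{1/2},\label{f1}\\
\Big|\int_\R(\partial_tw,Ph)\,dt\Big|\leq C\min\big\{[g]_{1/4}[h]_{1/4},\ [g]_{1/2}\|h\|_{L^2(\partial\Omega\times\R)}\big\}.\label{f2}
\end{gather}
The constants depend on $\gamma$ and $\rho$ only through upper and lower bounds for $a$.
\end{lem}

\begin{proof}
Let $W,G,H$ be the compositions of $w,g,h$ with $s^{-1}$. By \eqref{ode},
$$
\hat W_k(\tau)=\frac{\mu_k}{\mu_k+\mathrm i\tau}\,c_k(\hat G(\tau)).
$$
Hence $\|\hat W\|\leq C\|\hat G\|_{L^2(\partial\Omega)}$, and $w\in H^1(\R;L^2(\Omega))$. Apply \eqref{dyadic} with $\mu=|\tau|$ and $(\kappa_1,\kappa_2)=(2,2)$, $(\frac32,2)$, $(1,1)$, in the last case after the Cauchy--Schwarz inequality. We get
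\begin{gather*}
\|\hat W\|^2\leq C|\tau|^{-1/2}\|\hat G\|^2_{L^2(\partial\Omega)},\qquad
\sum_k\mu_k^{-1/2}|\tau\hat W_k|^2\leq C|\tau|\,\|\hat G\|^2_{L^2(\partial\Omega)},\\
\sum_k|\tau\hat W_k|\,|c_k(\hat H)|\leq C|\tau|^{1/2}\|\hat G\|_{L^2(\partial\Omega)}\|\hat H\|_{L^2(\partial\Omega)}.
\end{gather*}
Since $\int(\partial_tw,Ph)\,dt=\int(\partial_sW,PH)\,ds$, the lemma follows from Plancherel's theorem on returning to the variable $t$.
\end{proof}

By \eqref{weak}, \eqref{mult} and \eqref{f2} applied to $\rho h$, we have $\eta_{1/4}<\infty$. As $\|g\|_{(1/4)}\leq C\|g\|_{(\sigma)}$, every $\eta_\sigma$ is finite.

We now specialize to $g=\theta(t)\psi(x)$ and $h=f(t)\psi(x)$, where $\theta,f\in\mathcal C^2_c((0,T))$ and $\psi\in\mathcal C^{2+\alpha}(\partial\Omega)$ are real and $\psi$ is supported in $S$. These functions belong to $J_S$. Define
\begin{equation}\label{yk}
y_k(t)=\int_0^te^{-\mu_k(s(t)-s(t'))}\theta'(t')\,dt',\qquad q_k=a\mu_ky_k=\theta'-y_k'.
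\end{equation}
The $q_k$ are bounded uniformly in $k$, and Fubini's theorem gives
\begin{equation}\label{qL1}
\|q_k\|_{L^1(0,T)}\leq\|\theta'\|_{L^1(0,T)}.
\end{equation}
The solution of \eqref{ode} is $w_k=c_k(\theta-y_k)$, so \eqref{weak} becomes
\begin{equation}\label{rep}
\langle\Lambda_{\gamma,\rho}(\theta\psi),f\psi\rangle=E\int_0^T\gamma\theta f\,dt+\sum_kc_k^2\int_0^T\rho fq_k\,dt.
\end{equation}
The next proposition is the usual integral identity, written mode by mode.

\begin{prop}\label{prop:id}
Let $y_k,q_k$ be given by \eqref{yk} for the pair $(\gamma_1,\rho_1)$, and let
$$
y_k^*(t)=\int_t^Te^{-\mu_k(s_2(t')-s_2(t))}(\rho_2f)'(t')\,dt'.
$$
Then
\begin{equation}\label{id}
\langle\Lambda(\theta\psi),f\psi\rangle=\mathcal G+\sum_kc_k^2\int_0^T\tr\,q_k\Big(f+\frac{y_k^*}{\rho_2}\Big)dt,
\end{equation}
where
$$
\mathcal G=\int_0^T\tg\,\Big(E\theta f-\frac1{\rho_2}\sum_kc_k^2\mu_ky_ky_k^*\Big)dt.
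$$
\end{prop}

\begin{proof}
Let $d_k$ be $y_k$ minus the corresponding function for $(\gamma_2,\rho_2)$, and let $v_k=\rho_2f+y_k^*$. Then $d_k(0)=v_k(T)=0$ and
$$
d_k'+a_2\mu_kd_k=-(a_1-a_2)\mu_ky_k,\qquad-v_k'+a_2\mu_kv_k=\mu_k\gamma_2f.
$$
Subtract the two instances of \eqref{rep}. After an integration by parts, the coefficient of $c_k^2$ is
$$
\int_0^T\mu_kf(\tg y_k+\gamma_2d_k)\,dt=\int_0^T\mu_ky_k\big(\tg f-(a_1-a_2)v_k\big)dt.
$$
Inserting $a_1-a_2=(\tg-a_1\tr)/\rho_2$ gives \eqref{id}.
\end{proof}

\section{Construction of boundary sources for the linearized problem}\label{sec:sources}

We begin with spatial profiles $\psi_\varepsilon$ for which the numbers $c_k^2$ are concentrated on eigenvalues of size $\varepsilon^{-2}$.

\begin{lem}\label{lem:space}
There are $\varepsilon_0\in(0,1)$ and $c,C>0$, depending only on $\Omega,S,A$, with the following property. For $0<\varepsilon\leq\varepsilon_0$ there is a real $\psi_\varepsilon\in\mathcal C^{2+\alpha}(\partial\Omega)$, supported in $S$, with $\|\psi_\varepsilon\|_{L^2(\partial\Omega)}=1$ and
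\begin{gather}
\|\psi_\varepsilon\|^2_{H^{1/2}(\partial\Omega)}\leq\frac C\varepsilon,\qquad\frac c\varepsilon\leq E\leq\frac C\varepsilon,\qquad c\varepsilon\leq\sum_kc_k^2\leq C\varepsilon,\label{s1}\\
\sum_kc_k^2\,\frac{1+\varepsilon\mu_k^{1/2}}{1+\ell\mu_k}\leq C\varepsilon^2\ell^{-1/2},\qquad\ell>0,\label{s2}\\
|\cM(z)|\geq\frac c{\varepsilon^{-1}+|z|^{1/2}},\qquad\operatorname{Re}z\geq0.\label{s3}
\end{gather}
\end{lem}

\begin{proof}
Choose orthonormal coordinates $x=(x',x_n)$ centered at a point of $S$, in which $\Omega$ is locally $\{x_n>\Gamma(x')\}$. Let
$$D_\varepsilon=\{x:\ |x'|<\varepsilon,\ 0<x_n-\Gamma(x')<\varepsilon\}.$$
Fix a nonzero smooth $\chi\geq0$ with compact support in the unit ball of $\R^{n-1}$. Let $\psi_\varepsilon$ be the normalization in $L^2(\partial\Omega)$ of the function equal to $\chi(x'/\varepsilon)(x_1/\varepsilon-b_\varepsilon)$ on the graph and to zero elsewhere, where $b_\varepsilon\in[-1,1]$ is chosen so that $\int\psi_\varepsilon\,d\omega=0$. Since $\inf_{b\in\R}\int\chi(x')^2(x_1-b)^2dx'>0$, we have
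$$|\psi_\varepsilon|+\varepsilon|\nabla_{x'}\psi_\varepsilon|\leq C\varepsilon^{-(n-1)/2}.$$
The function equal to $\psi_\varepsilon(x',\Gamma(x'))\big(1-(x_n-\Gamma(x'))/\varepsilon\big)$ in $D_\varepsilon$ and to zero elsewhere extends $\psi_\varepsilon$, and its squared $H^1$ norm is at most $C/\varepsilon$. This proves the upper bounds for $\|\psi_\varepsilon\|_{H^{1/2}}$ and $E$.

Next we bound the low modes. Let $F=\sum_{\mu_k\leq\mu}c_ke_k$ and $q=2n/(n-1)$. In $D_\varepsilon$, put $G=A\nabla(L^{-1}F)\cdot\nu(x',\Gamma(x'))$. By flattening and scaling, the trace and Poincar\'e inequalities in $W^{1,1}$ give
$$
\inf_{b\in\R}\int_{\partial\Omega\cap\partial D_\varepsilon}|G-b|\,d\omega\leq C\int_{D_\varepsilon}|\nabla G|\,dx\leq C\varepsilon^{(n+1)/2}\|F\|_{L^q(\Omega)}.
$$
The last step uses H\"older's inequality, \eqref{standard} and $n(1-1/q)=(n+1)/2$. As $\psi_\varepsilon$ has mean zero, \eqref{green} and the Gagliardo--Nirenberg inequality in $H_0^1(\Omega)$ yield
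$$
\|F\|^2\leq C\varepsilon\|F\|_{L^q(\Omega)}\leq C\varepsilon\|F\|^{1/2}\|\nabla F\|^{1/2}\leq C\varepsilon\mu^{1/4}\|F\|.
$$
Thus $\sum_{\mu_k\leq\mu}c_k^2\leq C\varepsilon^2\mu^{1/2}$. Taking $\mu=\varepsilon^{-2}$ here and in \eqref{tail}, we get $\sum c_k^2\leq C\varepsilon$. Moreover,
$$
\sum_k\frac{c_k^2}{1+\ell\mu_k}=\int_0^\infty\frac\ell{(1+\ell\mu)^2}\sum_{\mu_k\leq\mu}c_k^2\ d\mu\leq C\varepsilon^2\ell^{-1/2}.
$$
Since $\mu^{1/2}/(1+\ell\mu)\leq\ell^{-1/2}$, these two bounds give \eqref{s2}.

For real $z\geq1$, the trace inequality in \eqref{standard}, applied to the minimizer in \eqref{var}, gives
$$z^{1/2}\leq C(E+z\cM(z))\leq C(\varepsilon^{-1}+z\cM(z)).$$
Hence $\cM(z)\geq cz^{-1/2}$ for $z\geq C_1\varepsilon^{-2}$, with $C_1$ large. As $\cM$ decreases on $[0,\infty)$, \eqref{s3} holds for real $z\geq0$. If $\operatorname{Re}z\geq0$, the numbers $\mu_k/(\mu_k+z)$ all lie in one closed quadrant, so
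$$
\sqrt2\,|\cM(z)|\geq\sum_k\frac{\mu_kc_k^2}{|\mu_k+z|}\geq\cM(|z|).
$$
This proves \eqref{s3}. The case $z=0$ is the lower bound for $\sum c_k^2$. Finally, \eqref{standard} with $v=P\psi_\varepsilon$ gives $1\leq C\varepsilon(E+\varepsilon)$, so $E\geq c/\varepsilon$ if $\varepsilon_0$ is small.
\end{proof}

These profiles give the estimate of Choy and Kian for the conductivity.

\begin{prop}\label{prop:gamma}
For $\sigma\in[\frac14,\frac12]$ we have $\|\tg\|_{L^\infty(0,T)}\leq C_0\eta_\sigma$, with $C_0=C_0(\Omega,A)$.
\end{prop}

\begin{proof}
Fix $\theta\in\mathcal C_c^\infty((0,T))$ and let $\varepsilon\to0$. By \eqref{rep}, \eqref{qL1} and \eqref{s1},
$$\langle\Lambda(\theta\psi_\varepsilon),\theta\psi_\varepsilon\rangle=E\int_0^T\tg\theta^2dt+O(\varepsilon).$$
The trace theorem applied to $P\psi_\varepsilon$ gives $\|\theta\psi_\varepsilon\|^2_{(\sigma)}\leq C_0E\|\theta\|^2_{L^2}+O(1)$. Since $E\to\infty$, \eqref{bil} implies $|\int\tg\theta^2dt|\leq C_0\eta_\sigma\|\theta\|_{L^2}^2$. As $\theta$ is arbitrary, the result follows.
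\end{proof}

For Theorem \ref{thm:lip} we need time profiles for which $\sum c_k^2q_k$ is prescribed. Call an interval $I=(t_0,t_0+\ell)$ \emph{admissible} if $(t_0-\ell,t_0+3\ell)\subset(0,T)$.

\begin{lem}\label{lem:time}
Assume $m/M\leq a\leq M/m$. Let $I=(t_0,t_0+\ell)$ be admissible, put $I'=(t_0,t_0+2\ell)$ and normalize $s$ by $s(t_0)=0$. Let $N\geq1$ be such that $\varepsilon:=\ell^{1/2}/N\leq\varepsilon_0$, and take $\psi=\psi_\varepsilon$. For each real $\varphi\in\mathcal C_c^\infty(s(I))$ with $\|\varphi\|_{L^2}\leq1$, there is a real $\theta\in\mathcal C_c^2((0,T))$, vanishing for $t\leq t_0$, such that
\begin{gather}
\sum_kc_k^2q_k(t)=a(t)\varphi(s(t)),\qquad t\in I',\label{t1}\\
\|\mu_ky_k\|_{L^2(I')}\leq C(\varepsilon^{-1}+\mu_k^{1/2}),\qquad\ell^{-1/2}\|\theta\|_{L^2}+[\theta]_{1/2}\leq CN.\label{t2}
\end{gather}
Here $C=C(\Omega,S,A,m,M)$.
\end{lem}

\begin{proof}
Let $\Phi(z)=\int_0^\infty e^{-zs}\varphi(s)\,ds$. By \eqref{s3}, the functions
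$$
\frac{\Phi(z)}{z\cM(z)}\qquad\text{and}\qquad\frac{\Phi(z)}{(z+\mu_k)\cM(z)}
$$
are holomorphic for $\operatorname{Re}z>0$, and decay faster than any power of $|z|$ in $\operatorname{Re}z\geq1/\ell$. Their inverse Laplace transforms $\Theta$ and $Y_k$ are therefore smooth and vanish for $s\leq0$. They are real and satisfy
$$
Y_k'+\mu_kY_k=\Theta',\qquad\sum_kc_k^2\mu_kY_k=\varphi.
$$
For the second identity we sum under the inversion integral, which is allowed because $|\mu_k/(z+\mu_k)|\leq1$.

Choose $\chi\in\mathcal C_c^\infty((t_0-\ell,t_0+3\ell))$ with $\chi=1$ on $I'$ and $|\chi|+\ell|\chi'|\leq C$, and set $\theta=\chi\cdot(\Theta\circ s)$. Then $y_k=Y_k\circ s$ on $I'$, which proves \eqref{t1}.

On the line $z=1/\ell+\mathrm i\tau$ we have $\varepsilon^{-1}\leq N|z|^{1/2}$ and $|z+\mu_k|\geq\max(|z|,\mu_k)$. So \eqref{s3} gives
$$
\frac1{|z\cM(z)|}\leq\frac{CN}{|z|^{1/2}},\qquad\frac{\mu_k}{|(z+\mu_k)\cM(z)|}\leq C(\varepsilon^{-1}+\mu_k^{1/2}).
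$$
Also $\int|\Phi(z)|^2d\tau\leq2\pi$ and $\ell^{-1}+|\tau|\leq2|z|$. By Plancherel's theorem,
\begin{gather*}
\|e^{-s/\ell}\mu_kY_k\|_{L^2(\R)}\leq C(\varepsilon^{-1}+\mu_k^{1/2}),\\
\ell^{-1/2}\|e^{-s/\ell}\Theta\|_{L^2(\R)}+[e^{-s/\ell}\Theta]_{1/2}\leq CN.
\end{gather*}
On the support of $\chi$ we have $|s(t)|\leq3\ell M/m$. Changing variables and applying \eqref{mult} with $b(t)=\chi(t)e^{s(t)/\ell}$, we obtain \eqref{t2}.
\end{proof}

\section{Proof of the first stability estimate}\label{sec:holder}

Fix $\theta_0,f_0\in\mathcal C_c^\infty((0,1))$ such that $f_0\geq0$, $\operatorname{supp}f_0\subset(0,\frac12)$, $\theta_0'\geq0$ on $(0,\frac12)$ and $\int\theta_0'f_0\,dt=1$. For an interval $I=(t_0,t_0+\ell)\subset(0,T)$, not necessarily admissible, put
\begin{equation}\label{scaled}
\theta(t)=\theta_0\Big(\frac{t-t_0}\ell\Big),\qquad f(t)=f_0\Big(\frac{t-t_0}\ell\Big).
\end{equation}
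Then $\theta'f$ is a probability density on $I$.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Write $\eta=\eta_\sigma$, $B=\|\tr\|_{L^\infty(0,T)}$ and $D=\|\tr'\|_{L^\infty(0,T)}$. Given $\ell\in(0,T]$, choose $I$ so that $|\tr|=B$ at some point of $\overline I$. This point may be $0$ or $T$. Then
\begin{equation}\label{h0}
\Big|\int_I\tr\,\theta'f\,dt\Big|\geq B-\ell D.
\end{equation}
Let $N\geq\max(1,T^{1/2}/\varepsilon_0)$, $\varepsilon=\ell^{1/2}/N$ and $\psi=\psi_\varepsilon$. We estimate the terms of \eqref{id} with constants independent of $N$ and $\ell$.

By scaling and \eqref{s1}, both $\|\theta\psi\|^2_{(\sigma)}$ and $\|f\psi\|^2_{(\sigma)}$ are at most $C(\ell/\varepsilon+\ell^{1-2\sigma})$. Since $\ell^{1/2}=N\varepsilon$ and $\ell\leq T$, it follows that
\begin{equation}\label{h1}
|\langle\Lambda(\theta\psi),f\psi\rangle|\leq CN^2\varepsilon\,\ell^{-\beta}\eta.
\end{equation}
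The function $y_k$ vanishes to the left of $I$, and $y_k^*$ to the right of $I$. So all integrals in \eqref{id} are over $I$. Since $a_j\geq m/M$, and since $|\theta'|+|(\rho_2f)'|$ is at most $C/\ell$ and vanishes outside $I$, we have
\begin{equation}\label{h2}
|y_k|+|y_k^*|\leq\frac C{1+\ell\mu_k}.
\end{equation}
Proposition \ref{prop:gamma} and \eqref{s1} now give
\begin{equation}\label{h3}
|\mathcal G|\leq C\eta\Big(\ell E+\sum_kc_k^2\Big)\leq CN^2\varepsilon\eta.
\end{equation}
For the last term of \eqref{id}, use $q_k=\theta'-y_k'$ and integrate by parts:
$$
\int_I\tr\,q_k\Big(f+\frac{y_k^*}{\rho_2}\Big)dt-\int_I\tr\,\theta'f\,dt=\int_I(\tr f)'y_k\,dt+\int_I\tr\,q_k\frac{y_k^*}{\rho_2}\,dt.
$$
By \eqref{qL1} and \eqref{h2}, the right side is at most $C(B+\ell D)/(1+\ell\mu_k)$ in absolute value. After multiplication by $c_k^2$ and summation, \eqref{s2} bounds these errors by $C\varepsilon N^{-1}(B+\ell D)$.

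Insert this and \eqref{h0}, \eqref{h1}, \eqref{h3} into \eqref{id}, and divide by $\sum c_k^2\geq c\varepsilon$. We obtain
$$
B-\ell D\leq CN^2\ell^{-\beta}\eta+CN^{-1}(B+\ell D).
$$
Fixing $N$ so large that $CN^{-1}\leq\frac12$, we arrive at
\begin{equation}\label{h4}
B\leq C_1(\ell^{-\beta}\eta+\ell D),\qquad0<\ell\leq T,
\end{equation}
where we may take $C_1\geq1$.

Taylor's formula and the equivalence of norms on polynomials of degree less than $r$ give $dD\leq C_2(B+d^r)$ for $0<d\leq T$, with $C_2=C_2(r,M)\geq1$. Taking $\ell=d/(2C_1C_2)$ in \eqref{h4} and absorbing $B/2$, we get
$$
B\leq C(d^{-\beta}\eta+d^r),\qquad0<d\leq T.
$$
If $\eta=0$, let $d\to0$. If $0<\eta\leq T^{r+\beta}$, take $d=\eta^{1/(r+\beta)}$. If $\eta>T^{r+\beta}$, use $B\leq M$. In each case \eqref{est:holder} follows.
\end{proof}

\section{Proof of the second stability estimate}\label{sec:lip}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
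Write $\eta=\eta_{1/2}$, and let $X$ be the supremum of $\|\tr\|_{L^2(I)}$ over all admissible intervals $I$. It is finite. We claim that
\begin{equation}\label{X}
X\leq C\eta.
\end{equation}

Let $I=(t_0,t_0+\ell)$ be admissible and $I'=(t_0,t_0+2\ell)$. The two halves of $(t_0+\ell,t_0+2\ell)$ are admissible, so $\|\tr\|_{L^2(I')}\leq\sqrt3X$. Let $N\geq\max(1,T^{1/2}/\varepsilon_0)$, $\varepsilon=\ell^{1/2}/N$ and $\psi=\psi_\varepsilon$. Since $m/M\leq a_1\leq M/m$, we can take $\varphi$ and $\theta$ as in Lemma \ref{lem:time} for the pair $(\gamma_1,\rho_1)$. Let $f(t)=f_1((t-t_0)/\ell)$, where $f_1\in\mathcal C_c^\infty((-1,2))$ is fixed and equal to $1$ on $[0,1]$. The constants below do not depend on $I$, $N$ or $\varphi$.

The functions $\theta,y_k,q_k$ vanish to the left of $I'$, and $f,y_k^*$ vanish to its right. So the integrals in \eqref{id} are over $I'$, and \eqref{t1} turns that identity into
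\begin{equation}\label{l0}
\int_I\tr\,a_1\,(\varphi\circ s_1)\,dt=\langle\Lambda(\theta\psi),f\psi\rangle-\mathcal G-\sum_kc_k^2\int_{I'}\tr\,\frac{a_1}{\rho_2}\,\mu_ky_ky_k^*\,dt.
\end{equation}
By \eqref{s1} and \eqref{t2},
$$\|\theta\psi\|^2_{(1/2)}\leq CN^2(\ell/\varepsilon+1)\leq CN^3,\qquad\|f\psi\|^2_{(1/2)}\leq C(\ell/\varepsilon+1)\leq CN.$$
Thus the first term on the right of \eqref{l0} is at most $CN^2\eta$ in absolute value. As in \eqref{h2}, $|y_k^*|\leq C/(1+\ell\mu_k)$. Hence \eqref{t2} and \eqref{s2} give
$$
\sum_kc_k^2\|\mu_ky_ky_k^*\|_{L^2(I')}\leq\frac C\varepsilon\sum_kc_k^2\,\frac{1+\varepsilon\mu_k^{1/2}}{1+\ell\mu_k}\leq\frac CN.
$$
The last term of \eqref{l0} is therefore bounded by $CX/N$. By Proposition \ref{prop:gamma},
$$
|\mathcal G|\leq C\eta\big(E\|\theta\|_{L^2}\|f\|_{L^2}+\ell^{1/2}N^{-1}\big)\leq CN^2\eta.
$$

The supremum of the left side of \eqref{l0} over $\varphi$ equals $(\int_I\tr^2a_1\,dt)^{1/2}$, which is at least $c\|\tr\|_{L^2(I)}$. Taking also the supremum over $I$, we get $X\leq CN^2\eta+CX/N$. A large fixed $N$ gives \eqref{X}.

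Up to a countable set, $(0,T)$ is the union of the intervals $(2^{-i-1}T,2^{-i}T)$, $i\geq1$, and of their images under $t\mapsto T-t$. Both halves of each of these intervals are admissible. By \eqref{X} and H\"older's inequality,
$$
\|\tr\|^p_{L^p(0,T)}\leq C\eta^p\sum_{i\geq1}(2^{-i}T)^{1-p/2},
$$
and the series converges for $p<2$. Together with Proposition \ref{prop:gamma}, this proves \eqref{est:Lp}. At most $2\log_2(T/\delta)$ of the intervals meet $(\delta,T-\delta)$, which proves \eqref{est:L2}.
\end{proof}

\section{Proof of the third stability estimate}\label{sec:uncond}

Here the spatial profile is fixed and only the time scale tends to zero. Fix a real $\psi\in\mathcal C^{2+\alpha}(\partial\Omega)$, supported in $S$, with $\|\psi\|_{L^2(\partial\Omega)}=1$, and set
$$
K(s)=\sum_kc_k^2\mu_ke^{-\mu_ks},\quad s>0,\qquad\kappa_\psi=\int_{\partial\Omega}(A\nu\cdot\nu)^{1/2}\psi^2\,d\omega.
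$$

\begin{lem}\label{lem:K}
We have $(\pi s)^{1/2}K(s)\to\kappa_\psi$ as $s\to0^+$.
\end{lem}

\begin{proof}
The function $K$ is nonnegative and nonincreasing, and its Laplace transform is $\cM$. For such a function, Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} state that $\cM(z)\sim\kappa_\psi z^{-1/2}$ as $z\to+\infty$ implies $K(s)\sim\kappa_\psi(\pi s)^{-1/2}$ as $s\to0^+$. So it suffices to show that the minimum in \eqref{var} is $(\kappa_\psi+o(1))z^{1/2}$.

The function $d_0=\operatorname{dist}(\cdot,\partial\Omega)$ is $\mathcal C^2$ in a closed collar of $\partial\Omega$ in $\overline\Omega$. There we put $n_A=(A\nabla d_0\cdot\nabla d_0)^{1/2}$. Let $Z=-\chi\nabla d_0/n_A$, where $0\leq\chi\leq1$ is a cutoff supported in the collar and equal to $1$ on $\partial\Omega$. Then $AZ\cdot Z\leq1$ in $\Omega$ and $AZ\cdot\nu=(A\nu\cdot\nu)^{1/2}$ on $\partial\Omega$. For every $v\in H^1(\Omega)$ with trace $\psi$,
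\begin{align*}
\kappa_\psi=\int_\Omega\nabla\cdot(v^2AZ)\,dx&\leq2\|v\|\,\fa(v,v)^{1/2}+C\|v\|^2\\
&\leq(z^{-1/2}+Cz^{-1})\big(\fa(v,v)+z\|v\|^2\big).
\end{align*}
This is the lower bound.

For the upper bound, let $\Psi$ be a Lipschitz extension of $\psi$ supported in the collar, let $d=d_0/n_A$ and take $v=\Psi e^{-\sqrt z\,d}$. Since $d$ is $\mathcal C^1$ and $A\nabla d\cdot\nabla d=1$ on $\partial\Omega$, integration along the normals gives
\begin{align*}
\fa(v,v)+z\|v\|^2&=z\int_\Omega\Psi^2(1+A\nabla d\cdot\nabla d)\,e^{-2\sqrt z\,d}\,dx+O(1)\\
&=(\kappa_\psi+o(1))z^{1/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
The bound for $\tg$ is Proposition \ref{prop:gamma}. Fix $t_0\in(0,T)$ and take $\theta,f$ as in \eqref{scaled}, with $\ell$ small. By \eqref{yk} and \eqref{rep},
$$
\langle\Lambda_{\gamma_j,\rho_j}(\theta\psi),f\psi\rangle=O(\ell)+\iint_{t'<t}\gamma_j(t)f(t)K\big(s_j(t)-s_j(t')\big)\theta'(t')\,dt'\,dt.
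$$
Substitute $t=t_0+\ell\xi$ and $t'=t_0+\ell\xi'$. By Lemma \ref{lem:K}, the function $\ell^{1/2}K(s_j(t)-s_j(t'))$ is dominated by a multiple of $(\xi-\xi')^{-1/2}$ and tends to $(\pi a_j(t_0)(\xi-\xi'))^{-1/2}$. Since $\gamma_ja_j^{-1/2}=\sqrt{\gamma_j\rho_j}$, dominated convergence gives
$$
\lim_{\ell\to0}\ell^{-1/2}\langle\Lambda_{\gamma_j,\rho_j}(\theta\psi),f\psi\rangle=\kappa_\psi\,\mathcal I\,\sqrt{\gamma_j(t_0)\rho_j(t_0)},
$$
where
$$
\mathcal I=\iint_{\xi'<\xi}\frac{f_0(\xi)\theta_0'(\xi')}{\sqrt{\pi(\xi-\xi')}}\,d\xi'\,d\xi.
$$
The choice of $\theta_0$ and $f_0$ ensures that $\mathcal I>0$. Moreover $\|\theta\psi\|^2_{(1/4)}=\ell^{1/2}[\theta_0]^2_{1/4}+O(\ell)$, and likewise for $f$. Hence \eqref{bil} yields
$$
\kappa_\psi\,\mathcal I\,\big|\sqrt{\gamma_1\rho_1}-\sqrt{\gamma_2\rho_2}\big|(t_0)\leq[\theta_0]_{1/4}[f_0]_{1/4}\,\eta_{1/4}.
$$
The number $\kappa_\psi$ is at least the square root of the ellipticity constant of $A$, and $t_0$ is arbitrary. This proves the theorem.
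\end{proof}

\section{Proof of optimality}\label{sec:opt}

Optimality follows from two upper bounds for the error in the data.

\begin{prop}\label{prop:upper}
Let $\gamma_1=\gamma_2=\rho_2=1$ and $\rho_1(t)=1+b(T-t)$, where $b\in\mathcal C^1([0,\infty))$ and $|b|\leq\frac12$. For $\sigma\in[\frac14,\frac12]$ and $2<p<\infty$, with constants independent of $b$,
\begin{align}
\eta_\sigma&\leq C\sup_{\xi>0}\,\xi^\beta\big(|b(\xi)|+\xi|b'(\xi)|\big),\label{u1}\\
\eta_{1/2}&\leq C_p\|b\|_{L^p(0,T)}.\label{u2}
\end{align}
\end{prop}

\begin{proof}
Let $g,h\in J_S$. Let $w$ and $w^\circ$ solve \eqref{lin} for the first and the second pair. Let $v$ solve $-\partial_tv-\nabla\cdot(A\nabla v)=0$ with $v|_\Sigma=h$ and $v(\cdot,T)=0$. Test the equations of $w$ and $w^\circ$ with $v$, and the equation of $v$ with $w-w^\circ$. This gives
\begin{equation}\label{u0}
\langle\Lambda g,h\rangle=\int_0^T\tr\,(\partial_tw,v)\,dt.
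\end{equation}
Lemma \ref{lem:fourier} applies to $w$, with $\frac23\leq a_1\leq2$, and to $u(\xi):=v(T-\xi)$. So $w$ and $u$ are defined on $\R$ and vanish on $(-\infty,0]$.

\emph{Proof of \eqref{u1}.} Let $K_b$ be the supremum in \eqref{u1}, and put $\varsigma=\sigma+\frac14$, so that $1-\varsigma=\varsigma-\beta$. Extend $bu$ by zero to $\xi\leq0$. By \eqref{u0}, Plancherel's theorem and \eqref{f1},
$$
|\langle\Lambda g,h\rangle|\leq C[w]_\varsigma[bu]_{1-\varsigma}\leq C[g]_\sigma[bu]_{\varsigma-\beta},\qquad[u]_\varsigma\leq C[h]_\sigma.
$$
It remains to show that $[bu]_{\varsigma-\beta}\leq CK_b[u]_\varsigma$. Restricting the integral that defines $[u]_\varsigma^2$ to $\xi'<0<\xi$, we see that
$$
H:=\int_0^\infty\xi^{-2\varsigma}\|u(\xi)\|^2d\xi\leq C[u]_\varsigma^2.
$$
In the integral that defines $[bu]^2_{\varsigma-\beta}$, it suffices to consider $\xi>0$ and $\xi'<\xi$. The region $\xi'\leq\xi/2$ contributes at most
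$$C\int_0^\infty\xi^{-2\varsigma+2\beta}\|b(\xi)u(\xi)\|^2d\xi\leq CK_b^2H.$$
If $\xi/2<\xi'<\xi$, then $\xi-\xi'<\xi'$, and so
$$
\|(bu)(\xi)-(bu)(\xi')\|\leq CK_b\Big(\frac{\|u(\xi)-u(\xi')\|}{(\xi-\xi')^\beta}+\frac{\xi-\xi'}{\xi^{1+\beta}}\|u(\xi)\|\Big).
$$
This region contributes at most $CK_b^2([u]_\varsigma^2+H)$, and \eqref{u1} follows.

\emph{Proof of \eqref{u2}.} Put $\vartheta=\frac12-\frac1p$ and $Z=\sum_k\mu_k^{1/4+\vartheta}(v-Ph,e_k)e_k$. By \eqref{ode} with time reversed, the Fourier transform of $(v-Ph,e_k)$ is $\mathrm i\tau(\mu_k-\mathrm i\tau)^{-1}c_k(\hat h(\tau))$. Thus \eqref{dyadic} with $(\kappa_1,\kappa_2)=(\frac12+2\vartheta,2)$ gives
$$\|\hat Z(\tau)\|\leq C|\tau|^\vartheta\|\hat h(\tau)\|_{L^2(\partial\Omega)}.$$
The embedding $H^{1/2-\vartheta}(\R)\subset L^{1/\vartheta}(\R)$, which holds for Hilbert space valued functions, now yields
$$
\|Z\|_{L^{1/\vartheta}(\R;L^2(\Omega))}+\|h\|_{L^{1/\vartheta}(\R;L^2(\partial\Omega))}\leq C\|h\|_{(1/2)}.
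$$
Write $v=Ph+(v-Ph)$ in \eqref{u0}. For the first part use \eqref{f2} with $\tr h$ in place of $h$. For the second use \eqref{f1} and $\mu_k\geq\mu_1$. By H\"older's inequality,
\begin{align*}
|\langle\Lambda g,h\rangle|&\leq C[g]_{1/2}\big(\|\tr h\|_{L^2(\Sigma)}+\|\tr Z\|_{L^2(Q)}\big)\\
&\leq C[g]_{1/2}\|\tr\|_{L^p(0,T)}\|h\|_{(1/2)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We use the coefficients of Proposition \ref{prop:upper}, all multiplied by $(m+M)/2$. This multiplies $\tr$ and $\eta_\sigma$ by the same factor, and \eqref{apriori} holds as soon as $b$ is small enough in $\mathcal C^r([0,T])$. By Theorem \ref{thm:holder}, $\eta_\sigma>0$ whenever $\tr\neq0$. Fix a nonzero $\chi\in\mathcal C_c^\infty((0,1))$ with sufficiently small $\mathcal C^r$ norm.

(i) Take $b(\xi)=\ell^r\chi(\xi/\ell)$ and let $\ell\to0$. Then $\|\tr\|_{L^\infty(0,T)}=c\ell^r$, while $\eta_\sigma\leq C\ell^{r+\beta}$ by \eqref{u1}.

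(ii) Take $b(\xi)=b_\delta(\xi+\delta)^{-1/2}$, where $b_\delta>0$ is so small that $|b|\leq\frac12$ and \eqref{apriori} holds. Then $\eta_{1/2}\leq Cb_\delta$ by \eqref{u1}, while
$$\|b\|^2_{L^2(\delta,T-\delta)}=b_\delta^2\ln\frac T{2\delta}\geq\frac{b_\delta^2}2\ln\frac T\delta.$$

(iii) Take $b(\xi)=\ell^r\chi((\xi-\xi_0)/\ell)$, where $T-\xi_0\in I$ and $\ell$ is small. The assumed estimate and \eqref{u2} give $\ell^{r+1/q}\leq C_p\ell^{\kappa(r+1/p)}$ for every $p>2$. Let $\ell\to0$ and then $p\to2$.
\end{proof}

\begin{remark}\label{rem:necessary}
We justify Remark \ref{rem:hyp}. Take constant coefficients with $\rho_1\neq\rho_2$ and multiply all four by a large number. Both $\tr$ and $\eta_{1/2}$ are multiplied by that number. So no estimate with an exponent less than $1$ can be uniform without an upper bound on the coefficients.

Next, in Proposition \ref{prop:upper} take $b(\xi)=-\frac12\chi(\xi/\ell)$, where $\chi$ is smooth and nonincreasing, equals $1$ near $0$ and vanishes on $[1,\infty)$. Then $\partial_t\rho_j\leq0$ and $\|\tr\|_{L^\infty(0,T)}=\frac12$, but $\eta_{1/2}\leq C\ell^{1/2}\to0$ by \eqref{u1}. So an upper bound on $\partial_t\rho_j$ alone gives no stability in the uniform norm. In both examples $|\tr|$ attains its maximum at an interior time.
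\end{remark}

\end{document}
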